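\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\II}{I\!I_{1,1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\hgt}{ht}

\title{The fake baby monster Lie algebra\\ without automorphic products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ohn and Scheithauer realized Borcherds' fake baby monster Lie algebra
as the physical states of a string on the $\Z_2$-orbifold of the Niemeier
lattice $A_3^8$. We give a simpler proof of their theorem, including the
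root multiplicities, the simple roots and the denominator identity.
An elementary inequality shows that the coefficients of the formal
denominator product are holomorphic Jacobi forms of singular weight.
The maximum principle then determines the simple roots.
The same principle gives the character of the orbifold.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Let $K$ be the Niemeier lattice with root lattice $A_3^8$, and let $\theta$
be a lift of $-1$ to the lattice vertex operator algebra $V_K$. Let
\[
V=V_K^+\oplus (V_K^T)^+
\]
be the orbifold: $V_K^+$ is the fixed space of $\theta$, and $(V_K^T)^+$ is
the part of integral weight of the irreducible $\theta$-twisted module.
By \cite{DGM}, $V$ is a unitary vertex operator algebra of central charge
$24$. Put
\[
\g=H^1_{\mathrm{BRST}}(V\otimes V_{\II}).
\]
We take $\g$ over $\R$, using the real form of $V$ specified in
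Section~\ref{sec:roots}. The complex version of the theorem follows by
extension of scalars.

Let $\cH\subset\F_2^{16}$ be the extended Hamming code. Its dual
$\cH^\perp$ consists of the $32$ affine functions on $\F_2^4$, which have
weights $0$, $8$ and $16$. With the standard inner product on $\R^{16}$, put
\[
N=\{x\in\Z^{16}: x \bmod 2\in\cH\},\qquad L=N\oplus\II .
\]
A prime denotes the dual lattice. We write elements of $L'$ as $(s,m,n)$
with $s\in N'$ and $m,n\in\Z$, and the norm is $(s,m,n)^2=s^2-2mn$. Set
\[
\rho_0=(\tfrac12,\dots,\tfrac12)\in N',\qquad \rho=(\rho_0,1,2)\in L',
\]
so that $\rho^2=0$, and
\[
h(\tau)=\eta(\tau)^{-8}\eta(2\tau)^{-8}=\sum_n c(n)q^n=q^{-1}+8+52q+\cdots .
\]

\begin{theorem}[H\"ohn--Scheithauer \cite{HS}]
The Lie algebra $\g$ is an $L'$-graded generalized Kac--Moody algebra with
Cartan subalgebra $L\otimes\R$, and the following hold.
\begin{enumerate}
\item[(a)] A nonzero $\alpha\in L'$ has multiplicity
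$c(-\alpha^2)+c(-\alpha^2/2)$ if $\alpha\in L$, and $c(-\alpha^2)$
otherwise. In particular the real roots are the vectors of norm $1$ in $L'$
and of norm $2$ in $L$.
\item[(b)] The real simple roots are the real roots $\alpha$ with
$(\rho,\alpha)=-\alpha^2/2$. The imaginary simple roots are the vectors
$k\rho$, $k\ge1$, with multiplicity $8$ for odd $k$ and $16$ for even $k$.
\item[(c)] The Weyl group $W$ is the full reflection group of $L'$, and
\[
e^\rho\prod_{\alpha>0}(1-e^\alpha)^{\mult\alpha}
=\sum_{w\in W}\det(w)\,
w\Bigl(e^\rho\prod_{k\ge1}(1-e^{k\rho})^8(1-e^{2k\rho})^8\Bigr).
\]
\item[(d)] $\g$ is isomorphic to the fake baby monster Lie algebra.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}

Borcherds defined the fake baby monster Lie algebra by generators and
relations \cite[\S14, Example~1]{B92} and asked for a natural construction.
The proof in \cite{HS} has three main steps.
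\begin{enumerate}
\item The character of $V$ is computed from its decomposition into
$\widehat A_1^{16}$-modules, adapted from \cite{DGH}. This uses string
functions, coset weight enumerators and modular identities of level $16$.
\item The real simple roots are found from Eichler's theory of spinor
genera and the known description of the reflection group of
$\Lambda_{16}\oplus\II$, where $\Lambda_{16}$ is the Barnes--Wall lattice.
\item Further simple roots are excluded by the product and Fourier
expansions of an automorphic form on $\mathrm O(18,2)$, obtained from the
singular theta correspondence \cite{B98}.
\end{enumerate}

Later work generalizes the theorem. Creutzig, Klauer and Scheithauer
\cite{CKS} treat four algebras, starting from Schellekens' affine
decompositions. M\"oller \cite{Mo} constructs ten, using orbifold theory for
the Leech lattice. Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW} and
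Sun, Wang and Williams \cite{SWW1} show that the characters on Schellekens'
list with semisimple weight one space lift to reflective automorphic
products of singular weight. The simple roots attached to such products are
described in \cite{SWW1,SWW2}. Every proof known to us obtains the simple
roots either from an automorphic product or from a twist of the denominator
identity of the fake monster Lie algebra \cite{B90}.

\subsection*{What is new}

The theorem is not new, but the proof is. It uses none of the tools named
in steps 1--3, and it does not use the Leech lattice, the fake monster Lie
algebra or a computer. Its main point is the following argument.

A direct check gives $(\rho+\alpha)^2\le0$ for every positive root $\alpha$.
The Casimir identity, valid in every generalized Kac--Moody algebra, then
shows that all exponents in the formal denominator product have norm at most
$0$. So its Fourier--Jacobi coefficients are holomorphic Jacobi forms of
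singular weight, and all exponents have norm exactly $0$. This forces
$(\rho+\alpha)^2=0$ for every simple root, real or imaginary.

We never need the whole product to converge or to be automorphic, and the
existence of a Weyl vector is a conclusion rather than an input. The one
lemma on singular weight also replaces the modular identities of step~1.

We quote only general theory, stated where it is used: the construction of
twisted modules for lattices, the no-ghost theorem, the basic structure of
generalized Kac--Moody algebras, and the classical transformation laws of
theta series and Hecke operators.

Several ingredients are borrowed. Lemma~\ref{lem:sing} is the classical
property of singular weight (cf.\ \cite{G94}). Its use for denominator
functions already known to be automorphic goes back to Borcherds
\cite{B95,B98}. Formula \eqref{eq:Phi} is the usual Jacobi form expression
for such a product \cite{B95,G12}, and our choice of $\rho$ is the one it
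suggests (cf.\ \cite{SWW1}). The change of Cartan subalgebra in
Section~\ref{sec:char} is an instance of \cite[Proposition~8.1]{Kac}, used
for Niemeier lattices in \cite{HM}. The averaging over
$\Gamma_0(2)\backslash\SL_2(\Z)$ is the lift used in \cite{CKS}.

\section{Jacobi forms of singular weight}

Let $\eps_1,\dots,\eps_{16}$ be the standard basis of $\R^{16}$. We have
\[
N'=\{x/2: x\in\Z^{16},\ x\bmod2\in\cH^\perp\}.
\]
From the description of $\cH^\perp$ we read off the following facts.
\begin{itemize}
\item All norms in $N'$ are integers. Hence $2N'\subset N$.
\item The vectors of norm $1$ in $N'$ are the $\pm\eps_i$.
\item $\rho_0\notin N$, and neither $N$ nor $N+\rho_0$ has a vector of
norm $2$.
\end{itemize}

For $\tau$ in the upper half plane and $z\in\C^{16}$ put $q=e^{2\pi i\tau}$
and $\zeta^s=e^{2\pi i(s,z)}$. By a \emph{Jacobi form} of weight $k\in\Z$
and index $m\in\Z_{>0}$ we mean a holomorphic function
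$\phi=\sum a(n,s)q^n\zeta^s$, with $s\in N'$ and $n$ in one coset of $\Z$
in $\Q$, such that
\begin{equation}\label{eq:S}
\phi(-1/\tau,z/\tau)=\tau^k e^{\pi i m z^2/\tau}\phi(\tau,z).
\end{equation}
No condition at the cusp is imposed. If the coset is $\Z$, this is
invariance under the usual action of $\SL_2(\Z)=\langle S,T\rangle$.
Weights and indices add under multiplication.

\begin{lemma}\label{lem:sing}
Let $\phi$ be a Jacobi form of weight $8$ and index $m$. If all its terms
$q^n\zeta^s$ satisfy $s^2\le 2mn$, then all of them satisfy $s^2=2mn$.
\end{lemma}

\begin{proof}
Periodicity in $z$ under $N$, together with \eqref{eq:S}, gives
$\phi(\tau,z+x\tau)=q^{-mx^2/2}\zeta^{-mx}\phi(\tau,z)$ for $x\in N$. Hence
\[
\phi=\sum_{\gamma\in N'/mN}f_\gamma(\tau)\sum_{s\in\gamma}q^{s^2/2m}\zeta^s .
\]
The inner sums are linearly independent functions of $z$. By Poisson
summation they transform under $S$ and $T$ by unitary matrices, with weight
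$8$ and index $m$. So $F=\sum|f_\gamma|^2$ is $\SL_2(\Z)$-invariant.

By hypothesis the $f_\gamma$ are power series in $t=q^{1/l}$ for some $l$,
convergent for $|t|<1$. Every $\SL_2(\Z)$-orbit meets
$\operatorname{Im}\tau\ge\sqrt3/2$, so the subharmonic function $F$ attains
its maximum inside the disc $|t|<1$. It is therefore constant, and its
Laplacian $4\sum|df_\gamma/dt|^2$ vanishes. Thus each $f_\gamma$ is
constant.
\end{proof}

\section{The character of $V$}\label{sec:char}

\subsection*{A change of Cartan subalgebra}

Since $A_3=D_3$, we have $(V_K)_1=\mathfrak{so}_6^{\,8}$. On each factor
$\theta$ is a Chevalley involution, and all such involutions are conjugate.
So we may identify the factor with $\bigwedge^2\C^6$, where $\C^6$ has an
orthonormal basis $v_1,v_2,v_3,w_1,w_2,w_3$ and $\theta$ is induced by
$v_j\mapsto v_j$, $w_j\mapsto-w_j$. (This map is $-1$ on the Cartan
subalgebra spanned by the $v_j\wedge w_j$.)

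Now use the Cartan subalgebra spanned by
\[
v_1\wedge v_2,\qquad w_1\wedge w_2,\qquad v_3\wedge w_3 .
\]
On it $\theta$ acts as $\operatorname{diag}(1,1,-1)$. The root vectors
$(v_1\pm iv_2)\wedge(w_1\pm iw_2)$, of roots $(\pm1,\pm1,0)$, are negated by
$\theta$. Cartan subalgebras are conjugate under inner automorphisms, and
these extend to $V_K$. After conjugating $\theta$ we may therefore assume:
\begin{quote}
$D_3^8\subset K\subset(\R^3)^8$; the involution $\theta$ preserves
$K\otimes\C\subset(V_K)_1$ and acts on it as
$\nu=\operatorname{diag}(1,1,-1)^{\oplus8}$; and $\theta e^x=-e^x$ for every
root $x$ of $K$ fixed by $\nu$.
\end{quote}
Identify the fixed space of $\nu$ with $\R^{16}$. The twisted module has
lowest weight $3/2$, so $V_1=(V_K^+)_1=\mathfrak{so}_3^{16}$, with Cartan
subalgebra $\C^{16}$ and roots $\pm\eps_i$.

Let $M=K\cap\R^{16}$. For $x\in M$ we have $\theta e^x=\kappa(x)e^x$, where
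$\kappa\colon M\to\{\pm1\}$ is a nontrivial homomorphism.

\begin{lemma}\label{lem:N}
Up to the order of the coordinates, $\ker\kappa=N$. Moreover
$\det N=2^{10}$ and $\det M=2^8$.
\end{lemma}

\begin{proof}
We have $K\subset(D_3')^8$ and $D_3'=\Z^3\cup(\Z+\frac12)^3$, so
$M\subset\Z^{16}$. The lattice $\ker\kappa$ is even and has no roots. It
contains each $2\eps_i$, which is a sum of two roots of $M$. So it is the
preimage of an even code $C\subset\F_2^{16}$ with no word of weight $2$.

Let $E=K\cap M^\perp$, of rank $8$. As $K$ is unimodular, $\det M=\det E$
and $E'$ is the projection $\frac12(1-\nu)K$. Thus $2E'\subset E$ and
$\det M\le2^8$. It follows that $\det\ker\kappa\le2^{10}$, that is,
$\dim C^\perp\le5$.

Take a generator matrix of $C^\perp$ with first row $(1,\dots,1)$. Its $16$
columns are distinct, because $C$ has no word of weight $2$. So it has five
rows, and its columns are all the vectors $(1,v)$ with $v\in\F_2^4$. Hence
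$C=\cH$, and the inequalities above are equalities.
\end{proof}

\subsection*{Three traces}

For a lattice or coset $X$ put
$\Theta_X=\sum_{x\in X}q^{x^2/2}e^{2\pi i(x,z)}$, always with $z\in\C^{16}$.
Let $Z$ and $Z^T$ be the traces of $q^{L_0-1}e^{2\pi i z(0)}$ on $V_K$ and
$V_K^T$, and let $Z_\theta$ be the trace on $V_K$ with $\theta$ inserted.
Then
\begin{equation}\label{eq:traces}
Z=\Theta_K/\eta^{24},\qquad
Z_\theta=h(\tau)\,(2\Theta_N-\Theta_M),\qquad
Z^T=h(\tau/2)\,(\Theta_{N'}-\Theta_{M'}).
\end{equation}
The first formula is immediate. In the second only the momenta $x\in M$
contribute, with sign $\kappa(x)$, and the oscillators give
$q^{-1}\prod(1-q^n)^{-16}(1+q^n)^{-8}=h(\tau)$.

For the third we use the standard construction of twisted modules
(\cite{DL,BK}; the sign $\kappa$ is an inner twist, which shifts the momenta
\cite{Li}). It says that $V_K^T$ is a sum of Fock spaces for the
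$\nu$-twisted Heisenberg algebra, all with the same multiplicity $d$. Their
momenta $s$ run over one coset of the projection $M'$ of $K$, namely the one
on which $e^{2\pi i(s,x)}=\kappa(x)$ for all $x\in M$. This coset is
$N'\setminus M'$. The Fock space of momentum $s$ has lowest weight
$s^2/2+8/16$, so it contributes
\[
q^{s^2/2}\zeta^s\cdot q^{-1/2}\prod_{n\ge1}(1-q^n)^{-16}(1-q^{n-1/2})^{-8}
=q^{s^2/2}\zeta^s\,h(\tau/2).
\]
To find $d$, choose a root $\eps_i+\eps_j$ of $M$. The coset
$N'\setminus M'$ comes from the $16$ words of $\cH^\perp$ whose entries at
$i$ and $j$ differ. These words have weight $8$, so the coset has
$16\cdot2^8=2^{12}$ vectors of the minimal norm $2$. The lowest weight space
of $V_K^T$ has dimension $2^{12}$ by construction \cite{DGM}. Hence $d=1$.

\subsection*{Adding them up}

Let $V_n(s)$ be the subspace of $V_n$ of weight $s$ under $\C^{16}$, and put
$\chi=\sum\dim V_{n+1}(s)\,q^n\zeta^s$. Write $[f]$ for the part of a series
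$f$ with integral powers of $q$.

\begin{prop}\label{prop:char}
We have $\chi=h(\tau)\Theta_N+[h(\tau/2)\Theta_{N'}]$, and this is a Jacobi
form of weight $0$ and index $1$.
\end{prop}

\begin{proof}
Let $X$ be $M$ or $N$, and let $\SL_2(\Z)$ act with weight $0$ and index
$1$. By Poisson summation and $h(-1/\tau)=2^4\tau^{-8}h(\tau/2)$,
\[
(h\Theta_X)|S=2^4(\det X)^{-1/2}\,h(\tau/2)\,\Theta_{X'} .
\]
The right side is invariant under $T^2$. So $h\Theta_X$ is invariant under
$-1$, $T$ and $ST^2S^{-1}$, which generate $\Gamma_0(2)$. Summing over the
coset representatives $1,S,ST$ gives two Jacobi forms of weight $0$ and
index $1$:
\[
J_N=h\Theta_N+[h(\tau/2)\Theta_{N'}],\qquad
J_M=h\Theta_M+2[h(\tau/2)\Theta_{M'}].
\]
By \eqref{eq:traces},
\[
\chi=\tfrac12(Z+Z_\theta)+[Z^T]=J_N+\tfrac12(Z-J_M).
\]
Since $K$ is unimodular, $Z$ is also a Jacobi form of weight $0$ and index
$1$. In every term $q^n\zeta^s$ of $Z$ or $J_M$, the integer $2n-s^2$ is at
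least $-2$. In both series the terms with $2n-s^2=-2$ sum to
$q^{-1}\Theta_M$. Hence every term of the weight $8$ form
$\eta^{16}(Z-J_M)$ has $2n-s^2\ge-1+\frac43>0$. By Lemma~\ref{lem:sing} this
form is zero.
\end{proof}

\section{The roots of $\g$}\label{sec:roots}

\subsection*{The real form and the no-ghost theorem}

Unitarity means that $V$ has an antilinear involutive automorphism $\sigma$
with $(v,\sigma v)>0$ for $v\ne0$. Here the invariant bilinear form is
normalized to be $1$ on the vacuum. The fixed space of $\sigma$ in $V_1$ is
a compact form $\mathfrak{su}_2^{16}$. After conjugating $\sigma$ by an
inner automorphism, we may assume that $\sigma=-1$ on $\R^{16}$.

Let $w_0\in\mathrm{SU}(2)^{16}$ represent the Weyl group element $-1$. It
commutes with $\sigma$, and $w_0^2$ acts on $V_n(s)$ by
$e^{2\pi i\sum s_j}=1$. Our real form of $V$ is the fixed space of
$\sigma w_0$. It contains $\R^{16}$ and is preserved by $\sigma$. Together
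with the standard lift of $-1$ to $V_{\II}$, the map $\sigma$ induces an
involution $\omega$ of $\g$.

The Lie algebra $\g$ is the space of primary vectors of weight $1$ in
$V\otimes V_{\II}$ modulo the radical of its bilinear form \cite{FGZ,LZ}.
The no-ghost theorem \cite[Theorem~5.1]{B92}, applied to each Virasoro
module $\bigoplus_nV_n(s)$, gives the following. The algebra $\g$ is graded
by $L'$ through the adjoint action of
$\g(0)=V_1(0)\oplus\R^{1,1}=L\otimes\R$. It has an invariant form, preserved
by $\omega$, which extends the form of $L$. For $\alpha=(s,m,n)\ne0$,
\begin{equation}\label{eq:noghost}
\g(\alpha)\cong V_{1+mn}(s),
\end{equation}
and $-(x,\omega x)$ is positive definite on $\g(\alpha)$.

By Proposition~\ref{prop:char}, the dimension of \eqref{eq:noghost} is
$c(2mn-s^2)$, plus $c(mn-s^2/2)$ if $s\in N$. This proves part~(a).

\subsection*{An inequality}

By (a), the roots with $m=0$ are the vectors $(\pm\eps_i,0,n)$, of
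multiplicity $1$, and $(0,0,n)$ with $n\neq0$, of multiplicity $16$. Call a
root $(s,m,n)$ \emph{positive} if $m>0$, or if $m=0$ and $n>0$, or if it is
one of the $(-\eps_i,0,0)$. For each root $\alpha$, exactly one of
$\pm\alpha$ is positive.

For $\alpha=(s,m,n)$ put $u=s-m\rho_0\in N'$. Then
\begin{equation}\label{eq:u}
\alpha-m\rho=(u,0,n-2m),\qquad u^2=\alpha^2-2m(\rho,\alpha).
\end{equation}

\begin{lemma}\label{lem:ineq}
Every positive root $\alpha=(s,m,n)$ satisfies $(\rho,\alpha)\le0$ and
$(\rho+\alpha)^2\le0$. If $m=0$, then $(\rho,\alpha)<0$.
\end{lemma}

\begin{proof}
Note that $(\rho+\alpha)^2=\alpha^2+2(\rho,\alpha)$. If $m=0$, then
$(\rho,\alpha)=(\rho_0,s)-n\le-\frac12$ and $\alpha^2\le1$. If $m>0$ and
$\alpha^2\le0$, the claim follows from \eqref{eq:u} and $u^2\ge0$.

Let $m>0$ and let $\alpha$ be real. Then $k=2(\rho,\alpha)/\alpha^2$ is an
integer by (a), and $u^2=(1-mk)\alpha^2$. We must show that $k\le-1$.

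If $k\ge1$, then $m=1$ and $u=0$. So $\alpha=(\rho_0,1,n)$ has even norm and
is not in $L$, contrary to~(a).

If $k=0$, then $u^2=\alpha^2$. For $\alpha^2=2$ this is impossible, since
then $s\in N$ and $u\in N\cup(N+\rho_0)$. For $\alpha^2=1$ it gives
$u=\pm\eps_i$, and then
$(\rho,\alpha)=(\rho,\alpha-m\rho)=\pm\frac12-(n-2m)\ne0$, a contradiction.
\end{proof}

\subsection*{The generalized Kac--Moody structure}

Define the \emph{height} $\hgt\alpha=2m-2(\rho,\alpha)\in\Z$. By
Lemma~\ref{lem:ineq} it is positive on positive roots. It is the inner
product with $-2(\rho_0,1,3)$, a vector of negative norm, and roots have
norm at most $2$. So there are only finitely many roots of each height.

Thus height is a $\Z$-grading of $\g$ with finite-dimensional pieces. The
piece of degree $0$ is $\g(0)$. It acts diagonalizably, and it lies in
$[\g,\g]$ because the roots span it. The involution $\omega$ reverses the
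grading and is $-1$ on $\g(0)$. The invariant form pairs only opposite
degrees, and $-(x,\omega x)$ is positive definite in nonzero degrees. These
are the hypotheses of Borcherds' characterization of generalized Kac--Moody
algebras (\cite{B88}; we use the version in \cite[Theorem~4.1]{J}).

As the form on $\g(0)$ is nondegenerate, the conclusion is the following.
There is a family $(\alpha_i)_{i\in I}$ of positive roots, the
\emph{simple roots}, possibly with repetitions, such that $\g$ is presented
by the abelian algebra $\g(0)$ and generators $e_i,f_i$ of degrees
$\pm\alpha_i$. The relations are $[e_i,f_j]=\delta_{ij}\alpha_i$ and the
Serre relations, which include $[e_i,e_j]=0$ when $(\alpha_i,\alpha_j)=0$.
The $e_i$ generate the sum of the positive root spaces.

We need two standard facts about such algebras (\cite{B88},
\cite[\S11.13]{Kac}, \cite[\S2]{J}). First, every root $\alpha$ of positive
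norm is conjugate under $W$ to a real simple root. If $\alpha$ is positive,
its coroot $\alpha^\vee=2\alpha/\alpha^2$ is a sum of real simple coroots.

Second, $\g$ is graded by the free abelian group on symbols $a_i$, with
$\deg e_i=a_i$. Put $(a_i,a_j)=(\alpha_i,\alpha_j)$, and adjoin a formal
vector $r$ with $(r,a_i)=-a_i^2/2$. The general denominator formula is
\begin{equation}\label{eq:denom}
\prod_{a>0}(1-e^a)^{\dim\g_a}
=\sum_{w\in W}\det(w)\sum_\gamma(-1)^{|\gamma|}e^{w(r+\gamma)-r},
\end{equation}
where $\gamma$ runs over the sums of $|\gamma|\ge0$ distinct, pairwise
orthogonal $a_i$ of norm at most $0$. This formula requires no knowledge of
the simple roots.

Every exponent $a=\sum k_ia_i$ in \eqref{eq:denom} has $k_i\ge0$ and
$(r+a)^2=(r+\gamma)^2=r^2$. This is the Casimir identity
$a^2=\sum k_ia_i^2$. Adding $2\sum k_i(\rho,\alpha_i)$ to both sides and
using $\rho^2=0$, we obtain
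\begin{equation}\label{eq:casimir}
\Bigl(\rho+\sum_i k_i\alpha_i\Bigr)^2=\sum_i k_i\,(\rho+\alpha_i)^2
\qquad\text{whenever $e^{\sum k_ia_i}$ occurs in \eqref{eq:denom}.}
\end{equation}

\section{The simple roots}

\begin{prop}\label{prop:weyl}
Every simple root satisfies $(\rho+\alpha_i)^2=0$, that is,
$(\rho,\alpha_i)=-\alpha_i^2/2$.
\end{prop}

\begin{proof}
Consider the formal series
\[
\Phi=e^\rho\prod_{\alpha>0}(1-e^\alpha)^{\mult\alpha}.
\]
It is $e^\rho$ times the image of \eqref{eq:denom} under
$a_i\mapsto\alpha_i$. The height grading shows that each coefficient is a
finite sum. By \eqref{eq:casimir} and Lemma~\ref{lem:ineq},
\begin{equation}\label{eq:cone}
\text{every term $e^\lambda$ of $\Phi$ has }\lambda^2\le0 .
\end{equation}

Write $e^{(s,m,n)}=\zeta^sp^mq^n$. The factor $e^\rho$ and the factors with
$m=0$ multiply to $p\psi$, where
\[
\psi=\prod_{i=1}^{16}\Bigl(q^{1/8}(\zeta^{\eps_i/2}-\zeta^{-\eps_i/2})
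\prod_{n\ge1}(1-q^n)(1-q^n\zeta^{\eps_i})(1-q^n\zeta^{-\eps_i})\Bigr)
=\prod_{i=1}^{16}\vartheta(\tau,z_i)
\]
and $\vartheta$ is Jacobi's odd theta function. Since
$\vartheta(-1/\tau,z/\tau)=-i\sqrt{\tau/i}\,e^{\pi iz^2/\tau}\vartheta(\tau,z)$,
the function $\psi$ is a Jacobi form of weight $8$ and index $1$.

Taking the logarithm of the remaining factors and using \eqref{eq:noghost}
gives
\begin{equation}\label{eq:Phi}
\Phi=p\,\psi\exp\Bigl(-\sum_{m\ge1}p^m\chi_m\Bigr),
\end{equation}
where
\[
\chi_m=\sum_{ad=m}\frac1a\sum_{n,s}\dim V_{1+dn}(s)\,q^{an}\zeta^{as}
=\frac1m\sum_{ad=m}\ \sum_{b\bmod d}\chi\Bigl(\frac{a\tau+b}{d},az\Bigr).
\]
This is the $m$-th Hecke transform of $\chi$. The matrices
$\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ represent the
integral matrices of determinant $m$ modulo left multiplication by
$\SL_2(\Z)$, and right multiplication by $S$ permutes these classes. So
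$\chi_m$ is a Jacobi form of weight $0$ and index $m$
(\cite[\S4]{EZ}, \cite{G94}).

By \eqref{eq:Phi}, the coefficient of $p^m$ in $\Phi$ is a finite linear
combination of products $\psi\chi_{m_1}\cdots\chi_{m_l}$ with
$1+m_1+\dots+m_l=m$. It is therefore a Jacobi form of weight $8$ and index
$m$. Statement \eqref{eq:cone} is exactly the hypothesis of
Lemma~\ref{lem:sing}. Hence
\begin{equation}\label{eq:null}
\text{every term $e^\lambda$ of $\Phi$ has }\lambda^2=0 .
\end{equation}

Suppose that some simple root $\beta$ has $(\rho+\beta)^2\ne0$, and choose
one of least height. Consider a term $e^{\sum k_ia_i}$ of \eqref{eq:denom}
with $\sum k_i\alpha_i=\beta$. If $\sum k_i\ge2$, all the $\alpha_i$
involved have smaller height than $\beta$, and \eqref{eq:casimir} gives
$(\rho+\beta)^2=0$. So the only such terms are the $e^{a_i}$ with
$\alpha_i=\beta$. Each has coefficient $-1$, as the left side of
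\eqref{eq:denom} shows. Thus $e^{\rho+\beta}$ occurs in $\Phi$,
contradicting \eqref{eq:null}.
\end{proof}

\begin{proof}[Proof of (b)]
By Proposition~\ref{prop:weyl}, $(\rho,\alpha_i^\vee)=-1$ for each real
simple root. Conversely, let $\alpha$ be a real root with
$(\rho,\alpha^\vee)=-1$. It is positive by Lemma~\ref{lem:ineq}, so
$\alpha^\vee$ is a sum of real simple coroots. Pairing with $\rho$ shows
that the sum has one term. So $\alpha$ is simple.

If $\alpha$ is an imaginary simple root, then
$0\ge\alpha^2=-2(\rho,\alpha)\ge0$. Now \eqref{eq:u} gives $u=0$, and
$(\rho,\alpha)=0$ gives $n=2m$. So $\alpha=m\rho$.

Conversely, write $k\rho$, $k\ge1$, as a sum of simple roots. Since
$(\rho,k\rho)=0$, no real simple root occurs. All summands are thus
multiples of $\rho$, and the corresponding $e_i$ commute. So $\g(k\rho)$ has
as a basis the $e_i$ with $\alpha_i=k\rho$. By (a) its dimension is $16$ if
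$k\rho\in L$, that is, if $k$ is even, and $8$ otherwise.
\end{proof}

\section{Identification of $\g$}

A \emph{root} of a lattice is a primitive vector of positive norm whose
reflection preserves the lattice. The fake baby monster Lie algebra
(\cite[\S14, Example~1]{B92}; see also \cite[\S1]{CKS}) is the generalized
Kac--Moody algebra with Cartan subalgebra $(\Lambda_{16}\oplus\II)\otimes\R$
and the following simple roots. Fix a primitive isotropic vector
$\rho_1\in\II$. The real simple roots are the roots $\alpha$ of
$\Lambda_{16}\oplus\II$ with $(\rho_1,\alpha)=-\alpha^2/2$. The imaginary
simple roots are the $k\rho_1$, $k\ge1$, with multiplicity $8$ for odd $k$
and $16$ for even $k$.

\begin{proof}[Proof of (c) and (d)]
Let $R$ be $L'$ with its form doubled. It is an even lattice, and
$2R'=L\subset R$. In this proof all norms are taken in $R$. A root $\alpha$
of $R$ has $2\alpha/\alpha^2\in R'$, so $4\alpha/\alpha^2\in R$ and
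$\alpha^2$ divides $4$. The roots of $R$ are therefore its vectors of norm
$2$ and the vectors of norm $4$ in $2R'$. By (a) these are exactly the real
roots of $\g$. So $W$ is the full reflection group. Substituting the simple
roots from (b) into \eqref{eq:denom} gives the identity in~(c).

The vectors $\rho$ and $\rho-(\eps_1,0,0)$ are isotropic and have inner
product $-1$ in $R$. They span a copy of $\II$, which splits off. Its
orthogonal complement is isometric to $(R\cap\rho^\perp)/\Z\rho$. Each class
in this quotient has a unique representative with $m=0$, namely
$(s,0,(s,\rho_0))$ with $s\in N'$ and $(s,\rho_0)\in\Z$. Writing $s=x/2$, we
see that the complement is isometric to
\[
\Bigl\{x/\sqrt2:\ x\in\Z^{16},\ x\bmod2\in\cH^\perp,\
\textstyle\sum x_i\equiv0\pmod4\Bigr\}.
\]
This is Construction~B applied to the first order Reed--Muller code, the
standard description of $\Lambda_{16}$ \cite[Chapter~4, \S10]{CS}.

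Thus $R\cong\Lambda_{16}\oplus\II$ with $\rho\mapsto\rho_1$. By (b) this
isometry carries the simple roots of $\g$, with their multiplicities, to
those of the fake baby monster Lie algebra. Doubling the form only rescales
the generators. So the two algebras have the same presentation and are
isomorphic.
\end{proof}

\end{document}
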